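\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\hb}{\bar{h}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Nilpotent chiral primaries and a sharp bootstrap bound in two dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, the smallest dimension at which a scalar chiral primary field
can square to zero in a unitary two-dimensional $N=(2,2)$ superconformal field
theory is determined. It is proved that a normalized scalar chiral primary
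$\phi$ of dimension $0<\Delta\le 1/3$ satisfies
$\|\phi^{2}\|^{2}\ge (1-3\Delta)/(1-2\Delta)$, whatever the central charge.
It is also proved that the relation $\phi^{2}=0$ at $\Delta=1/3$ forces the
four-point function of the $c=1$ minimal model. This establishes a threshold
previously seen numerically. The proof rests on an exact sum rule which needs
no supersymmetry. The sum rule shows that for a complex scalar of dimension
$0<\Delta<1$ the product $\phi\times\phi$ contains an operator of dimension at
most $4\Delta$, the free boson being the only extremal solution.
Finally, examples showing sharpness are given.
\end{abstract}

\section{Introduction}

The operator products of a unitary conformal field theory are constrained by
associativity and positivity. Since [RRTV], these constraints have been turned
into numerical bounds on scaling dimensions, and known theories are often found
to lie, within numerical accuracy, on the boundary of the allowed region. To prove that such a
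theory is exactly extremal is a basic problem of the subject, and it has been
solved in few cases.

In a two-dimensional theory with $N=(2,2)$ supersymmetry, the chiral primary
fields have nonsingular products and form a graded ring [LVW]. The simplest
nontrivial example is the minimal model of central charge $1$. Its chiral ring
is generated by a field $\phi$ of dimension $1/3$ subject to
\begin{equation}\label{e-nil}
\phi^{2}=0.
\end{equation}
Can (\ref{e-nil}) hold for a field of smaller dimension in some other theory?
Bobev, El-Showk, Maz\'a\v{c} and Paulos [BEMP] studied the four-point function
of a chiral primary numerically. In two dimensions they found a kink at
$\Delta=1/3$, where $\phi^{2}$ decouples, and identified it with the minimal
model. Numerical bounds on the coefficient of $\phi^{2}$, using the full
$N=2$ algebra, were obtained by Lin, Shao, Wang and Yin [LSWY].
(For the corresponding question in four dimensions see [PS].)
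As far as we know, it has not been proved that $1/3$ is the exact threshold.

In this paper we prove it. We show (Theorem \ref{t-chiral}) that a scalar
chiral primary of norm one and dimension $0<\Delta\le 1/3$ satisfies
\begin{equation}\label{e-main}
\|\phi^{2}\|^{2}\ge \frac{1-3\Delta}{1-2\Delta}.
\end{equation}
If $\Delta=1/3$ and $\phi^{2}=0$, then $\phi$ has the four-point function
of the minimal model. Nothing is assumed about the central charge, rationality
or modular invariance.

Supersymmetry enters only through a well known selection rule. The main step
concerns an arbitrary complex scalar $\phi$ of dimension $0<\Delta<1$.
We show (Theorem \ref{t-gap}) that either $\phi\times\phi$ contains an operator
of dimension less than $4\Delta$, or the four-point function is that of an
exponential of a free boson, for which the lowest dimension is exactly
$4\Delta$. Numerical evidence that the free boson is extremal for the
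two-dimensional $O(2)$ bootstrap was given by He, Rong and Su [HRS].

We now outline the method and its sources. We use analytic extremal
functionals, that is, contour integrals whose values on conformal blocks have
prescribed zeros and signs. These were introduced by Maz\'a\v{c} [M] and
developed by Maz\'a\v{c} and Paulos [MP] in one dimension. Tensor products of
one-dimensional functionals were used by Paulos [P] to obtain optimal bounds
in two dimensions, and this is the closest earlier work known to us.
The functionals in those papers have their zeros on generalized free spectra.
Here the two channels need different zeros. We first divide the four-point
function by that of the free boson. In the radial coordinate $\rho$ of [HR]
we then integrate against the two kernels
\[
1\qquad\mbox{and}\qquad
(i\pi-\log\rho)\frac{1+\rho^{2}}{1-\rho^{2}}-1 ,
\]
which do not depend on $\Delta$. Each produces double zeros in the channel
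$\phi\times\phi$ and simple zeros in the channel $\phi\times\phi^{\dagger}$.
Because spins are integers, the simple zeros of the two chiralities combine
into a square. The interchange of such integrals with the operator product
expansion needs justification (see [QR]), and we prove it from the crossing
equations.

The sections are arranged as follows. In Section 2, we collect some facts about
hypergeometric functions. In Section 3, we define unitary solutions of the
crossing equations and bound their growth. In Section 4, we construct the two
functionals. In Section 5, we prove the sum rules and the bound $4\Delta$.
In Section 6, we treat chiral primaries. In Section 7, we give examples.

\section{Some hypergeometric calculus}

In this section we recall the properties of conformal blocks that we need, and
we evaluate two integrals. Throughout the paper $\Delta$ is a real number
with $0<\Delta<1$, unless stated otherwise. The symbols $h$ and $\hb$ denote
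independent nonnegative real numbers.

Set
\[
k_{h}(z)=z^{h}\,{}_{2}F_{1}(h,h;2h;z)\quad (h>0),\qquad k_{0}(z)=1 .
\]
These functions are positive and nondecreasing on $(0,1)$. The map
\begin{equation}\label{e-rho}
z=\frac{4\rho}{(1+\rho)^{2}},\qquad
\rho=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}
\end{equation}
identifies the open unit disc with $\C\setminus[1,\infty)$ and the upper half
disc with the upper half plane. It takes the slit disc
\[
\Omega=\{\rho\;|\;|\rho|<1\}\setminus(-1,0]
\]
onto $\C\setminus((-\infty,0]\cup[1,\infty))$, and it turns $\rho\mapsto-\rho$
into $z\mapsto z/(z-1)$.

A classical quadratic transformation (see [HR]) and Pfaff's transformation give
\begin{align}
k_{h}(z)&=(4\rho)^{h}\,{}_{2}F_{1}(1/2,h;h+1/2;\rho^{2}),\label{e-quad}\\
k_{h}(-t-i0)&=e^{-i\pi h}\,k_{h}\left(\frac{t}{1+t}\right)
\quad\mbox{ for }t>0.\label{e-pfaff}
\end{align}
We also use the standard estimate $k_{h}(z)=O(\log|z|)$ as $z\rightarrow\infty$
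in either closed half plane, for fixed $h$.

For $z\in\C\setminus[1,\infty)$, denote by $z^{\sharp}\in[0,1)$ the point which
corresponds to $|\rho|$ under (\ref{e-rho}).

\begin{lem}\label{l-sharp}
For every branch of $z^{h}$ we have $|k_{h}(z)|\le k_{h}(z^{\sharp})$.
Furthermore,
\begin{equation}\label{e-sharp}
1-z^{\sharp}=\left(\frac{1-|\rho|}{1+|\rho|}\right)^{2}
\ge\left(\frac{\re\sqrt{1-z}}{1+|1-z|}\right)^{2}.
\end{equation}
\end{lem}

\begin{proof}
The first assertion holds because the series in (\ref{e-quad}) has nonnegative
coefficients. The equality in (\ref{e-sharp}) follows from (\ref{e-rho}).
With $s=\sqrt{1-z}$ we have
\[
\frac{1-|\rho|}{1+|\rho|}=\frac{4\,\re s}{(|1+s|+|1-s|)^{2}}
\ge\frac{\re s}{1+|s|^{2}},
\]
which gives the inequality.
\end{proof}

From now on we write $\nu=h-2\Delta$ and $\bar\nu=\hb-2\Delta$. Both exceed $-2$.
Define holomorphic functions on $\Omega$ by
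\begin{equation}\label{e-ST}
S_{h}(\rho)=(4\rho)^{\nu}(1-\rho^{2})^{2\Delta},\qquad
T_{h}(\rho)=z^{-\Delta}k_{h}(1-z).
\end{equation}
They are positive on $(0,1)$. We also set
\begin{align}
N_{h}&=4^{\nu}\left(\frac{\sin(\pi\nu/2)}{\pi\nu/2}\right)^{2}
\frac{\Gamma(1+\nu/2)\,\Gamma(1+2\Delta)}{\Gamma(1+2\Delta+\nu/2)},\label{e-N}\\
\delta_{h}&=1-\frac{h}{2}\sum_{n\ge1}\frac{1}{(n+h/2)^{2}-\Delta^{2}},\\
u(r)&=-\frac{1+r^{2}}{1-r^{2}}\log r-1\quad\mbox{ for }0<r<1.
\end{align}
The formulas for $N_{h}$ and $\delta_{h}$ define real analytic functions on
the interval $\nu>-2$. There $N_{h}\ge0$, with equality exactly for
$\nu=2,4,6,\dots$. Notice that $u(e^{-s})=s\coth s-1>0$ for $s>0$.

\begin{lem}\label{l-integrals}
(a) For $h\ge0$ we have $0<\delta_{h}\le1$.

(b) For $\nu>0$ we have
\begin{align}
\frac{2}{\pi^{2}}(1-\cos\pi\nu)\int_{0}^{1}S_{h}(r)\frac{dr}{r}
&=\nu N_{h},\label{e-int1}\\
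\frac{2}{\pi^{2}}(1-\cos\pi\nu)\int_{0}^{1}u(r)S_{h}(r)\frac{dr}{r}
&=(1-\nu\delta_{h})N_{h}.\label{e-int2}
\end{align}
\end{lem}

\begin{proof}
For (a), clearly $\delta_{h}\le1=\delta_{0}$. If $y=h/2>0$, then as $\Delta<1$,
\[
1-\delta_{h}<y\sum_{n\ge1}\frac{1}{(n+y)^{2}-1}
=\frac{y}{2}\left(\frac{1}{y}+\frac{1}{y+1}\right)<1 .
\]

For (b), Euler's beta integral gives
\begin{align*}
B(\nu)&:=\int_{0}^{1}r^{\nu-1}(1-r^{2})^{2\Delta}dr
=\frac{\Gamma(1+\nu/2)\,\Gamma(1+2\Delta)}{\nu\,\Gamma(1+2\Delta+\nu/2)},\\
\tilde B(\nu)&:=\int_{0}^{1}r^{\nu-1}(1+r^{2})(1-r^{2})^{2\Delta-1}dr
=\frac{h}{2\Delta}B(\nu).
\end{align*}
The first formula is equivalent to (\ref{e-int1}). With $\psi=\Gamma'/\Gamma$,
the second gives
\[
-\frac{\tilde B'(\nu)}{B(\nu)}
=\frac{1}{\nu}+\frac{h}{4\Delta}
\bigl(\psi(1+h/2+\Delta)-\psi(1+h/2-\Delta)\bigr)
=\frac{1}{\nu}+1-\delta_{h},
\]
where we used the partial fraction expansion of $\psi$. Thus
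\[
\int_{0}^{1}u(r)\,r^{\nu-1}(1-r^{2})^{2\Delta}dr=-\tilde B'(\nu)-B(\nu)
=\left(\frac{1}{\nu}-\delta_{h}\right)B(\nu),
\]
proving (\ref{e-int2}).
\end{proof}

\section{Unitary solutions of the crossing equations}

In this section we state exactly which properties of a four-point function will
be used. We then divide by the free boson function and show that both resulting
expansions are uniformly bounded on a certain contour.

\begin{de}\label{d-solution}
A {\em unitary solution of dimension $\Delta$} consists of nonnegative numbers
$a_{h,\hb}$ and $b_{h,\hb}$ for $h,\hb\ge0$, at most countably many of them
nonzero, such that the following conditions hold.

(1) $a_{h,\hb}=0$ unless $h-\hb\in2\Z$; $b_{h,\hb}=0$ unless $h-\hb\in\Z$; and
$b_{0,0}=1$.

(2) For $z,w\in(0,1)$ the series
\begin{align*}
A(z,w)&=\sum a_{h,\hb}\,k_{h}(z)k_{\hb}(w),\\
K(z,w)&=\sum b_{h,\hb}\,k_{h}(z)k_{\hb}(w),\\
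G(z,w)&=\sum(-1)^{h-\hb}\,b_{h,\hb}\,k_{h}(z)k_{\hb}(w)
\end{align*}
converge absolutely.

(3) For $z,w\in(0,1)$,
\begin{align}
(zw)^{-\Delta}A(z,w)&=((1-z)(1-w))^{-\Delta}\,G(1-z,1-w),\label{e-c1}\\
(zw)^{-\Delta}K(z,w)&=((1-z)(1-w))^{-\Delta}\,K(1-z,1-w).\label{e-c2}
\end{align}
\end{de}

\begin{rem}\label{r-cft}
These are the usual bootstrap equations for a complex scalar
(see [PSD], [BEMP]). Let $\phi$ be a quasi-primary field of norm one and weights
$(\Delta/2,\Delta/2)$ in a unitary conformal field theory. Then
\begin{align*}
\langle\phi(0)\phi(z)\phi^{\dagger}(1)\phi^{\dagger}(\infty)\rangle
&=|z|^{-2\Delta}A(z,\bar z),\\
\langle\phi^{\dagger}(0)\phi(z)\phi^{\dagger}(1)\phi(\infty)\rangle
&=|z|^{-2\Delta}K(z,\bar z).
\end{align*}
The numbers $a_{h,\hb}$ and $b_{h,\hb}$ are the squared norms of the
quasi-primary components of weights $(h,\hb)$ in $\phi\times\phi$ and in
$\phi\times\phi^{\dagger}$, respectively. We call $h+\hb$ the {\em dimension}
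and $h-\hb$ the {\em spin}. Convergence for $z=w$ is convergence of the operator
product expansion [PRER], and it implies (2) by monotonicity. The crossing
relations extend from $w=\bar z$ to independent variables by analyticity.
No $U(1)$ symmetry is required.
\end{rem}

We fix a unitary solution for the rest of this section.

\begin{lem}\label{l-growth}
Set $M=K(1/2,1/2)$. For $z,w\in(0,1)$, both $K(z,w)$ and $A(z,w)$ are at most
$M((1-z)(1-w))^{-\Delta}$.
\end{lem}

\begin{proof}
Let $z'=\max(z,1/2)$ and $w'=\max(w,1/2)$. Monotonicity and (\ref{e-c2}) give
\[
K(z,w)\le K(z',w')\le M\left(\frac{z'w'}{(1-z')(1-w')}\right)^{\Delta}.
\]
Since $z'/(1-z')\le1/(1-z)$, and likewise for $w$, the bound for $K$ follows. Then
$|G(1-z,1-w)|\le K(1-z,1-w)\le M(zw)^{-\Delta}$, and (\ref{e-c1}) gives the
bound for $A$.
\end{proof}

Let $\rho$ and $\sigma$ correspond to $z$ and $w$ under (\ref{e-rho}).
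By (\ref{e-quad}) we can write
\begin{equation}\label{e-c}
A(z,w)=\sum c_{h,\hb}\,(4\rho)^{h}(4\sigma)^{\hb},
\qquad c_{h,\hb}\ge a_{h,\hb}\ge0 .
\end{equation}
Every pair with $c_{h,\hb}>0$ is obtained from a pair in the support of $a$ by
adding nonnegative even integers to its two entries. In particular its spin
is even.

Let $\gamma$ be the polygonal path from $-1$ through $(-1+i)/2$ to $1/2$. Denote by
$\mathcal{C}\subset\Omega$ the union of $\gamma$, its complex conjugate and
$[1/2,1)$, with the point $-1$ removed.

\begin{prop}\label{p-reduced}
On $\Omega\times\Omega$ we have
\begin{equation}\label{e-reduced}
\sum c_{h,\hb}\,S_{h}(\rho)S_{\hb}(\sigma)
=\sum(-1)^{h-\hb}\,b_{h,\hb}\,T_{h}(\rho)T_{\hb}(\sigma).
\end{equation}
Furthermore, on each side the sum of the absolute values of the terms is bounded
on $\mathcal{C}\times\mathcal{C}$.
\end{prop}

\begin{proof}
Multiply (\ref{e-c1}) by $((1-z)(1-w))^{\Delta}(zw)^{-\Delta}$ and use
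\[
\frac{1-z}{z^{2}}=\frac{(1-\rho^{2})^{2}}{(4\rho)^{2}}.
\]
This gives (\ref{e-reduced}) for $\rho,\sigma\in(0,1)$. By Lemma \ref{l-sharp},
the two sums of absolute values are at most
\begin{equation}\label{e-majorants}
\left|\frac{(1-\rho^{2})(1-\sigma^{2})}{16\rho\sigma}\right|^{2\Delta}
A(z^{\sharp},w^{\sharp})
\quad\mbox{and}\quad
|zw|^{-\Delta}K\bigl((1-z)^{\sharp},(1-w)^{\sharp}\bigr),
\end{equation}
respectively. The same termwise estimates show that both series converge locally
uniformly on $\Omega\times\Omega$, so that (\ref{e-reduced}) holds there.

On $\mathcal{C}$, $|\rho|$ is bounded away from zero and
$|1-\rho^{2}|/(1-|\rho|)$ is bounded, as $\mathcal{C}$ approaches $\pm1$
nontangentially. By Lemma \ref{l-growth} and (\ref{e-sharp}), the first
expression in (\ref{e-majorants}) is bounded. For the second, by
Lemma \ref{l-growth} we need a positive lower bound for
\[
|z|\bigl(1-(1-z)^{\sharp}\bigr)\ge\frac{|z|\,(\re\sqrt z)^{2}}{(1+|z|)^{2}} .
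\]
Away from $\rho=-1$, the point $z$ stays in a compact subset of
$\C\setminus(-\infty,0]$. As $\rho\rightarrow-1$ on $\mathcal{C}$, we have
$|z|\rightarrow\infty$ and $\arg z\rightarrow\pm\pi/2$, so the right hand side
tends to $1/2$. This gives the required bound.
\end{proof}

\section{Two functionals}

In this section we introduce two functionals and compute their values on the
functions $S_{h}$ and $T_{h}$.

On the closed upper half disc with $0$ and $1$ removed, set
\begin{equation}
W_{0}(\rho)=1,\qquad
W_{1}(\rho)=(i\pi-\log\rho)\frac{1+\rho^{2}}{1-\rho^{2}}-1,
\end{equation}
where $0\le\arg\rho\le\pi$. The singularity of $W_{1}$ at $-1$ is removable.
For $0<r<1$ and $0<\theta<\pi$ we have
\begin{equation}\label{e-boundary}
W_{1}(-r)=\re W_{1}(r)=u(r),\qquad W_{1}(e^{i\theta})=-v(\theta),
\end{equation}
where $v(\theta)=1+(\pi-\theta)\cot\theta$. This function is positive, because
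$v(\pi-s)=1-s\cot s$ for $0<s<\pi$. We also have
\begin{equation}\label{e-pole}
\lim_{\rho\rightarrow1}(1-\rho)W_{1}(\rho)=i\pi .
\end{equation}

\begin{de}
Let $g$ be holomorphic on $\Omega$, real on $(0,1)$ and bounded on $\mathcal{C}$.
For $W=W_{0}$ or $W_{1}$, define
\begin{equation}\label{e-L}
L_{W}(g)=\frac{2}{\pi^{2}}\left(\re\int_{\gamma}W(\rho)g(\rho)\frac{d\rho}{\rho}
+\int_{1/2}^{1}(\re W(r))\,g(r)\frac{dr}{r}\right).
\end{equation}
We set $\alpha=L_{W_{1}}$ and $\beta=L_{W_{0}}$.
\end{de}

\begin{rem}\label{r-measure}
By Schwarz reflection, the real part in (\ref{e-L}) is half the sum of an
integral of $g$ over $\gamma$ and one over its conjugate. The kernel $W$ is
bounded on $\gamma$, and $\re W$ is bounded on $[1/2,1)$. Hence $\alpha$ and
$\beta$ are given by finite complex measures on $\mathcal{C}$. In view of
Proposition \ref{p-reduced} and Fubini's theorem, any tensor product of two of
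them may be applied to (\ref{e-reduced}) term by term, and the resulting series
converge absolutely.
\end{rem}

First, we have:

\begin{prop}\label{p-S}
For $h\ge0$, set $\alpha_{h}=(1-\nu\delta_{h})N_{h}$ and
$e_{h}=\nu^{2}\delta_{h}N_{h}$. Then
\begin{equation}
\alpha(S_{h})=\alpha_{h},\qquad \beta(S_{h})=\nu N_{h}=\nu\alpha_{h}+e_{h}.
\end{equation}
Furthermore, $\alpha_{h}\ge0$ and $e_{h}\ge0$, and both are positive if
$\nu\notin2\Z$.
\end{prop}

\begin{proof}
Assume first that $\nu>0$. Near zero the integrand in (\ref{e-L}) is
$O(|\rho|^{\nu-1}\log(1/|\rho|))$, so $\gamma$ can be moved onto the segment
$[-1,1/2]$. We have $S_{h}(-r+i0)=e^{i\pi\nu}S_{h}(r)$, and
$W(-r)=\re W(r)$ for both kernels. Therefore
\begin{equation}\label{e-LS}
L_{W}(S_{h})=\frac{2}{\pi^{2}}(1-\cos\pi\nu)\int_{0}^{1}W(-r)S_{h}(r)\frac{dr}{r}.
\end{equation}
Now Lemma \ref{l-integrals} (b) gives the formulas for $\nu>0$. Since
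$\mathcal{C}$ stays away from zero, $L_{W}(S_{h})$ is real analytic in $h$.
Thus the formulas hold for all $\nu>-2$.

The assertions about the sign of $e_{h}$, and about that of $\alpha_{h}$ for
$\nu\le0$, follow from Lemma \ref{l-integrals} (a). For $\nu>0$ the sign of
$\alpha_{h}$ is read off from (\ref{e-LS}), as $u>0$.
\end{proof}

For the other channel, set
$t_{h}(\theta)=\cos^{2\Delta}(\theta/2)\,k_{h}(\sin^{2}(\theta/2))$ and
\[
I_{h}=\frac{2}{\pi^{2}}\int_{0}^{\pi}t_{h}(\theta)\,d\theta,\qquad
J_{h}=\frac{2}{\pi^{2}}\int_{0}^{\pi}v(\theta)t_{h}(\theta)\,d\theta .
\]
For $h>0$ these numbers are finite and positive.

\begin{prop}\label{p-T}
We have $\alpha(T_{0})=1$ and $\beta(T_{0})=0$. For $h>0$,
\begin{equation}
\alpha(T_{h})=J_{h}\sin\pi h,\qquad\beta(T_{h})=-I_{h}\sin\pi h .
\end{equation}
\end{prop}

\begin{proof}
The function $T_{h}$ extends continuously from the upper half disc to the upper
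unit semicircle, and it tends to zero at $-1$. For $\rho=e^{i\theta}$ we have
$1-z=-\tan^{2}(\theta/2)-i0$. So (\ref{e-pfaff}) gives
$T_{h}(e^{i\theta})=e^{-i\pi h}t_{h}(\theta)$.

By Cauchy's theorem, $\frac{\pi^{2}}{2}L_{W}(T_{h})$ is the limit as
$\epsilon\rightarrow0$ of $\re\int WT_{h}\,d\rho/\rho$ along the following path.
It runs from $-1$ along the upper unit semicircle until $|1-\rho|=\epsilon$,
and then along the circle $|1-\rho|=\epsilon$, inside the disc, to $1-\epsilon$.

Both kernels are real on the semicircle. The first part of the path thus
contributes zero if $h=0$. If $h>0$, in the limit it contributes
\[
-\sin\pi h\int_{0}^{\pi}W(e^{i\theta})\,t_{h}(\theta)\,d\theta .
\]
On the second part $T_{h}=O(\epsilon^{2h})$, so its contribution tends to zero
unless $h=0$ and $W=W_{1}$. In that case $T_{0}\rightarrow1$, and in the limit
$\arg(1-\rho)$ runs from $-\pi/2$ to $0$. By (\ref{e-pole}) the contribution
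tends to $i\pi\cdot(-i\pi/2)=\pi^{2}/2$. Using (\ref{e-boundary}) we obtain all
the assertions.
\end{proof}

\section{Sum rules and the bound $4\Delta$}

In this section we apply the functionals to the crossing equation, and we
determine the extremal solution.

The following is the key result:

\begin{prop}\label{p-sumrules}
For a unitary solution of dimension $0<\Delta<1$, set
$p_{h,\hb}=c_{h,\hb}\,\alpha_{h}\alpha_{\hb}\ge0$. Then
\begin{equation}\label{e-rule1}
\sum p_{h,\hb}=1+\sum_{h\notin\Z}b_{h,\hb}\,J_{h}J_{\hb}\sin^{2}\pi h
\end{equation}
and
\begin{align}
\sum p_{h,\hb}\,(4\Delta-h-\hb)
={}&\sum c_{h,\hb}\,(e_{h}\alpha_{\hb}+\alpha_{h}e_{\hb})\nonumber\\
&+\sum_{h\notin\Z}b_{h,\hb}\,(I_{h}J_{\hb}+J_{h}I_{\hb})\sin^{2}\pi h,
\label{e-rule2}
\end{align}
all the series being absolutely convergent. In particular,
\begin{equation}\label{e-mean}
\sum p_{h,\hb}\ge1,\qquad\sum p_{h,\hb}\,(h+\hb-4\Delta)\le0 .
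\end{equation}
\end{prop}

\begin{proof}
Following Remark \ref{r-measure}, we apply $\alpha\otimes\alpha$ and
$\beta\otimes\alpha+\alpha\otimes\beta$ to (\ref{e-reduced}).

Consider a term on the right hand side. If $h\in\Z$, then $\hb\in\Z$. By
Proposition \ref{p-T} both functionals annihilate this term, except that
$\alpha\otimes\alpha$ takes the value $1$ for $h=\hb=0$. If $h\notin\Z$, then
$h,\hb>0$ and
\[
(-1)^{h-\hb}\sin\pi h\,\sin\pi\hb=\sin^{2}\pi h .
\]
Together with Proposition \ref{p-S}, this gives (\ref{e-rule1}) and
\begin{align*}
&\sum\Bigl(p_{h,\hb}\,(\nu+\bar\nu)
+c_{h,\hb}\,(e_{h}\alpha_{\hb}+\alpha_{h}e_{\hb})\Bigr)\\
&\qquad=-\sum_{h\notin\Z}b_{h,\hb}\,(I_{h}J_{\hb}+J_{h}I_{\hb})\sin^{2}\pi h .
\end{align*}
The series on the left can be split into two absolutely convergent series,
because $\sum p_{h,\hb}<\infty$, $\nu+\bar\nu\ge-4\Delta$, and the second
summand is nonnegative. This proves (\ref{e-rule2}). Every term on the right
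hand sides of (\ref{e-rule1}) and (\ref{e-rule2}) is nonnegative, whence
(\ref{e-mean}).
\end{proof}

We can now prove the general bound.

\begin{thm}\label{t-gap}
For a unitary solution of dimension $0<\Delta<1$, either $a_{h,\hb}>0$ for some
pair with $h+\hb<4\Delta$, or
\begin{equation}\label{e-boson}
A(z,w)=\frac{(zw)^{2\Delta}}{((1-z)(1-w))^{\Delta}},\qquad
K(z,w)=\frac{1}{((1-z)(1-w))^{\Delta}} .
\end{equation}
In either case $a_{h,\hb}>0$ for some pair with $h+\hb\le4\Delta$.
If $\Delta\le1/2$, this pair can be chosen with $h=\hb$.
\end{thm}

\begin{proof}
Assume that $a_{h,\hb}=0$ whenever $h+\hb<4\Delta$. The same is then true of
$c_{h,\hb}$. So the left hand side of (\ref{e-rule2}) is nonpositive, and every
term on the right hand side vanishes. Consequently $b_{h,\hb}>0$ implies
$h,\hb\in\Z$. Also $c_{h,\hb}>0$ implies $\nu,\bar\nu\in2\Z$: otherwise, as
$\nu-\bar\nu$ is even, neither would lie in $2\Z$, and
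$e_{h}\alpha_{\hb}>0$ by Proposition \ref{p-S}. Since $\nu,\bar\nu>-2$, they are
nonnegative even integers.

Denote by $f(z,w)$ the common value of the two sides of (\ref{e-reduced}), and
fix $w\in(0,1)$. The left hand side is now an even holomorphic function of
$\rho$ on the whole unit disc. Thus $f(\cdot,w)$ is holomorphic on
$\C\setminus[1,\infty)$ and
\begin{equation}\label{e-symmetry}
f(z,w)=f(z/(z-1),w).
\end{equation}
For integral $h$, the function $z^{-\Delta}k_{h}(1-z)$ is holomorphic on
$\C\setminus(-\infty,0]$. By Lemma \ref{l-sharp} the right hand side of
(\ref{e-reduced}) converges locally uniformly there. The two domains cover $\C$,
so $f(\cdot,w)$ is entire. By (\ref{e-symmetry}) it tends to $f(1,w)$ at
infinity, and hence it is constant. Symmetrically, $f$ does not depend on $w$.

Letting $z,w\rightarrow1$ in $f(z,w)=(zw)^{-\Delta}G(1-z,1-w)$, we get
$f=b_{0,0}=1$. That is, $G(z,w)=((1-z)(1-w))^{\Delta}$, and (\ref{e-c1}) gives
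the formula for $A$. For integral $h$ we have $k_{h}(z/(z-1))=(-1)^{h}k_{h}(z)$.
Thus $K(z,w)=G(z/(z-1),w/(w-1))$, proving (\ref{e-boson}). Comparing leading
terms we get $a_{2\Delta,2\Delta}=1$.

Finally, a pair of even spin with $h+\hb<4\Delta\le2$ has spin zero.
\end{proof}

\section{Chiral primaries}

In this section we combine the sum rules with supersymmetry to prove our main
theorem.

Consider a unitary $N=(2,2)$ superconformal field theory. Besides
Remark \ref{r-cft}, we use only the following standard facts (see [LVW]).
On the Neveu--Schwarz sector there are operators $L_{0}$, $J_{0}$ and
$G^{\pm}_{r}$ for $r=\pm1/2$. The operator $G^{\pm}_{r}$ changes $L_{0}$ by $-r$
and $J_{0}$ by $\pm1$, its adjoint is $G^{\mp}_{-r}$, and
\begin{equation}\label{e-susy}
\{G^{\pm}_{-1/2},G^{\mp}_{1/2}\}=2L_{0}\mp J_{0}.
\end{equation}
In particular $2L_{0}\ge|J_{0}|$. The same holds for the antiholomorphic
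operators.

A {\em scalar chiral primary of dimension $\Delta$} is an even state $\phi$ on
which $2L_{0}$, $J_{0}$, $2\bar L_{0}$ and $\bar J_{0}$ all act as $\Delta$.
It is quasi-primary. It is annihilated by $G^{+}_{-1/2}$ and $\bar G^{+}_{-1/2}$,
and its field commutes with these two operators. Write
\begin{equation}
\phi(z,\bar z)\phi=\sum z^{h-\Delta}\bar z^{\hb-\Delta}\xi_{h,\hb},
\end{equation}
where $\xi_{h,\hb}$ has weights $(h,\hb)$ and charges $(2\Delta,2\Delta)$.
The square of $\phi$ in the chiral ring is $\phi^{2}=\xi_{\Delta,\Delta}$.
If $\|\phi\|=1$, then $a_{h,\hb}$ is the squared norm of the quasi-primary
component of $\xi_{h,\hb}$. In particular
$a_{\Delta,\Delta}=\|\phi^{2}\|^{2}$.

The next selection rule is known (cf. [PSD], [BEMP]); we include the short proof.

\begin{lem}\label{l-selection}
If $a_{h,\hb}>0$, then $h,\hb\ge\Delta$, and either $h=\hb=\Delta$ or
$h+\hb\ge2-2\Delta$.
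\end{lem}

\begin{proof}
The vector $\xi=\xi_{h,\hb}$ is nonzero and has charge $2\Delta$, so
$h\ge\Delta$. As $G^{+}_{-1/2}\xi=0$, (\ref{e-susy}) gives
\[
\|G^{-}_{1/2}\xi\|^{2}=2(h-\Delta)\|\xi\|^{2}.
\]
If $h>\Delta$, then $G^{-}_{1/2}\xi$ is a nonzero vector of weight $h-1/2$ and
charge $2\Delta-1$. Hence $2h-1\ge1-2\Delta$, that is, $h\ge1-\Delta$.
The same applies to $\hb$. This settles the case in which both weights exceed
$\Delta$. If exactly one of them equals $\Delta$, the other is at least
$\Delta+2$, since the spin is even.
\end{proof}

We are now ready for the main result:

\begin{thm}\label{t-chiral}
Let $\phi$ be a scalar chiral primary of norm one and dimension
$0<\Delta\le1/3$ in a unitary two-dimensional $N=(2,2)$ superconformal field
theory. Then
\[
\|\phi^{2}\|^{2}\ge\frac{1-3\Delta}{1-2\Delta}.
\]
In particular, $\phi^{2}\ne0$ if $\Delta<1/3$. Furthermore, if $\Delta=1/3$ and
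$\phi^{2}=0$, then
\begin{equation}\label{e-minimal}
\langle\phi(0)\phi(z)\phi^{\dagger}(1)\phi^{\dagger}(\infty)\rangle
=\left|\frac{z}{1-z}\right|^{2/3}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{l-selection} and the description of (\ref{e-c}), we have
$c_{\Delta,\Delta}=\|\phi^{2}\|^{2}$, and every other pair with $c_{h,\hb}>0$
satisfies $h+\hb-4\Delta\ge2-6\Delta\ge0$. Set
$p=p_{\Delta,\Delta}=\alpha_{\Delta}^{2}\|\phi^{2}\|^{2}$.
From (\ref{e-mean}) we get
\[
2\Delta p\ge(2-6\Delta)\Bigl(\sum p_{h,\hb}-p\Bigr)\ge(2-6\Delta)(1-p),
\]
so that $p\ge(1-3\Delta)/(1-2\Delta)$.

For the inequality it remains to show that $\alpha_{\Delta}\le1$. Here
$\nu=-\Delta$. By the reflection formula and the product formulas for the sine
and gamma functions,
\begin{align*}
4^{\Delta}N_{\Delta}
&=\frac{\sin(\pi\Delta/2)}{\pi\Delta/2}\cdot
\frac{\Gamma(1+2\Delta)}{\Gamma(1+\Delta/2)\,\Gamma(1+3\Delta/2)}\\
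&=\prod_{n\ge1}\left(1-\frac{\Delta^{2}}{4n^{2}}\right)
\left(1+\frac{3\Delta^{2}}{4n(n+2\Delta)}\right)
\le e^{\pi^{2}\Delta^{2}/12}.
\end{align*}
As $\delta_{\Delta}\le1$, $\Delta\le1/3$ and $1+\pi^{2}/36<\log4$, we obtain
\[
\alpha_{\Delta}=(1+\Delta\delta_{\Delta})N_{\Delta}
\le\exp\left(\Delta\left(1+\frac{\pi^{2}\Delta}{12}-\log4\right)\right)\le1 .
\]

If $\Delta=1/3$ and $\phi^{2}=0$, then by Lemma \ref{l-selection} every pair with
$a_{h,\hb}>0$ has $h+\hb\ge4/3=4\Delta$. Now (\ref{e-minimal}) follows from
Theorem \ref{t-gap}.
\end{proof}

For any $\Delta\ge0$, denote by $R_{\Delta}$ the space of scalar chiral primaries
of dimension $\Delta$. These spaces form a commutative associative graded
algebra [LVW]. As an immediate consequence we have:

\begin{coro}
Let $0<\Delta<1/3$.

(a) If $0\ne\phi\in R_{\Delta}$ and $\phi^{n}=0$, then
$\lceil n/2\rceil\Delta\ge1/3$.

(b) If $R_{\Delta}$ is finite-dimensional, then
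$\dim R_{2\Delta}\ge\dim R_{\Delta}$.
\end{coro}

\begin{proof}
For (a), we may assume that $n$ is minimal. Then $\phi^{\lceil n/2\rceil}$ is
nonzero and has square zero, so Theorem \ref{t-chiral} applies.
For (b), the components of $\phi\mapsto\phi^{2}$ are quadratic forms on
$R_{\Delta}$ with no common nontrivial zero. Over $\C$ this requires at least
$\dim R_{\Delta}$ forms.
\end{proof}

\begin{rem}
Reversing the sign of $\bar J_{0}$ gives the same results for twisted chiral
primaries. We do not claim that (a) is optimal for $n>2$, or that
(\ref{e-main}) is optimal for $\Delta<1/3$.
\end{rem}

\section{Examples of extremal solutions}

In this section we show that the constants $4\Delta$ and $1/3$ cannot be improved,
and we comment on the hypotheses.

\begin{exa}
Let $\phi$ be a scalar exponential of a free boson, of dimension $\Delta$.
Every $\Delta>0$ occurs for a suitable compactification radius. We have
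\[
\langle\phi(0)\phi(z)\phi^{\dagger}(1)\phi^{\dagger}(\infty)\rangle
=\left|\frac{z}{1-z}\right|^{2\Delta},
\]
which is the solution (\ref{e-boson}). The lowest operator in $\phi\times\phi$
is the exponential of twice the charge, of dimension $4\Delta$. Thus
Theorem \ref{t-gap} is sharp for every $\Delta\in(0,1)$.
\end{exa}

\begin{exa}
The $N=(2,2)$ minimal model of central charge $1$ is realized by a free boson.
Its nontrivial chiral primary is an exponential of dimension $1/3$. The product
$\phi(z,\bar z)\phi$ vanishes like $|z|^{2/3}$, so $\phi^{2}=0$. Together with
Theorem \ref{t-chiral}, this shows that the least dimension of a nonzero scalar
chiral primary of square zero is exactly $1/3$. Tensor products with other
theories give examples of larger central charge.
\end{exa}

\begin{exa}
Let $\phi_{1},\dots,\phi_{n}$, $n\ge2$, be real scalars of dimension
$0<\Delta\le1/2$ in the vector representation of a symmetry group $O(n)$.
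Set $\phi=(\phi_{1}+i\phi_{2})/\sqrt2$. Then $\phi\times\phi$ lies in the
symmetric traceless sector. By Theorem \ref{t-gap}, this sector contains a scalar
of dimension at most $4\Delta$. For $n=2$ the bound is attained by the free boson.
For $n=4$ and $\Delta=1/2$ it is attained by the level one $SU(2)$
Wess--Zumino--Witten model, which was found numerically at a kink in [HRS].
\end{exa}

\begin{rem}
It is essential that $z$ and $w$ are independent. In one dimension, for a complex
generalized free fermion, the product $\phi\times\phi$ begins at dimension
$2\Delta+1$. This exceeds $4\Delta$ when $\Delta<1/2$. The hypothesis $\Delta<1$
was used to ensure that $\nu>-2$ and $\delta_{h}>0$. We do not know whether the
bound $4\Delta$ holds for all $\Delta$.
\end{rem}

\begin{thebibliography}{BEMP}

\bibitem[BEMP]{BEMP}
N. Bobev, S. El-Showk, D. Maz\'a\v{c} and M. F. Paulos,
Bootstrapping SCFTs with four supercharges,
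{\em JHEP} {\bf 08} (2015), 142.

\bibitem[HRS]{HRS}
Y.-C. He, J. Rong and N. Su,
Non-Wilson-Fisher kinks of $O(N)$ numerical bootstrap: from the deconfined phase
transition to a putative new family of CFTs,
{\em SciPost Phys.} {\bf 10} (2021), 115.

\bibitem[HR]{HR}
M. Hogervorst and S. Rychkov,
Radial coordinates for conformal blocks,
{\em Phys. Rev. D} {\bf 87} (2013), 106004.

\bibitem[LVW]{LVW}
W. Lerche, C. Vafa and N. P. Warner,
Chiral rings in $N=2$ superconformal theories,
{\em Nucl. Phys. B} {\bf 324} (1989), 427--474.

\bibitem[LSWY]{LSWY}
Y.-H. Lin, S.-H. Shao, Y. Wang and X. Yin,
$(2,2)$ superconformal bootstrap in two dimensions,
{\em JHEP} {\bf 05} (2017), 112.

\bibitem[M]{M}
D. Maz\'a\v{c},
Analytic bounds and emergence of AdS$_{2}$ physics from the conformal bootstrap,
{\em JHEP} {\bf 04} (2017), 146.

\bibitem[MP]{MP}
D. Maz\'a\v{c} and M. F. Paulos,
The analytic functional bootstrap. Part I: 1D CFTs and 2D S-matrices,
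{\em JHEP} {\bf 02} (2019), 162.

\bibitem[PRER]{PRER}
D. Pappadopulo, S. Rychkov, J. Espin and R. Rattazzi,
Operator product expansion convergence in conformal field theory,
{\em Phys. Rev. D} {\bf 86} (2012), 105043.

\bibitem[P]{P}
M. F. Paulos,
Analytic functional bootstrap for CFTs in $d>1$,
{\em JHEP} {\bf 04} (2020), 093.

\bibitem[PSD]{PSD}
D. Poland and D. Simmons-Duffin,
Bounds on 4D conformal and superconformal field theories,
{\em JHEP} {\bf 05} (2011), 017.

\bibitem[PS]{PS}
D. Poland and A. Stergiou,
Exploring the minimal 4D $N=1$ SCFT,
{\em JHEP} {\bf 12} (2015), 121.

\bibitem[QR]{QR}
J. Qiao and S. Rychkov,
Cut-touching linear functionals in the conformal bootstrap,
{\em JHEP} {\bf 06} (2017), 076.

\bibitem[RRTV]{RRTV}
R. Rattazzi, V. S. Rychkov, E. Tonni and A. Vichi,
Bounding scalar operator dimensions in 4D CFT,
{\em JHEP} {\bf 12} (2008), 031.

\end{thebibliography}

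\end{document}
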